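\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}

\title[Stable equivariant birationality without torsors]
{Stable equivariant birationality\\ without torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs, based on one formula each, of the stable
linearizability results of Hassett and Tschinkel for sextic del Pezzo
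surfaces, quadric surfaces, and quintic del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed, of
characteristic zero, and $G$ is a finite group. For varieties with
$G$-actions, the notation
$$
X\sim_G X'
$$
indicates that they are equivariantly birational. Generically free
actions are \emph{stably birational} if
$$
X\times \bP^m\sim_G X'\times \bP^{m'}
$$
for some $m,m'$; auxiliary factors $\bP^m$ and $\bA^m$ always carry the
trivial action. A generically free action is \emph{stably linearizable}
if $X\times\bP^m\sim_G\bP(W)$ for some $m$ and some linear
representation $W$ of $G$.

Hassett and Tschinkel \cite{HT} set up an equivariant theory of universal
torsors in order to construct such equivalences. Their main results are
four applications, to a sextic del Pezzo surface, quadric surfaces, the
quintic del Pezzo surface, and the Segre cubic
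\cite[Propositions 15, 16, 20, 21]{HT}. The methods now available for
these surfaces include
\begin{itemize}
\item lifting the action to the Cox ring, and showing that the Picard
module is stably permutation \cite{HT};
\item twisting, which reduces the problem to rationality theorems for
surfaces over nonclosed fields \cite{DR}, \cite[Theorem~2.5]{KT}, see
\cite[Section~6]{TZ};
\item for quadrics, passing to an equivariant vector bundle of rank two
\cite[Section~9]{LPR}, \cite{HT}; one auxiliary $\bP^1$ is known to
suffice \cite[Proposition~12]{BBT};
\item for the quintic, showing that the conic bundle
$\cM_{0,6}\to\cM_{0,5}$ comes from an equivariant vector bundle, because
it has a multisection of odd degree \cite[Section~2]{HTZ}; see also
\cite[Section~4]{PSY}. Again, one auxiliary $\bP^1$ suffices.
\end{itemize}

In this note we write down the birational maps instead. We prove that
\begin{itemize}
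\item the $\fS_4$-action on the sextic del Pezzo surface $x_1x_2x_3=1$
and the linear $\fS_4$-action on the plane are not birational, but become
so after multiplication by $\bP^2$ (Proposition~\ref{prop:dp6});
\item an action on a quadric surface is stably linearizable exactly when
the groups induced on the two rulings are cyclic, or dihedral of order
$2n$ with $n$ odd (Proposition~\ref{prop:quad});
\item the $\fA_5$-action on the quintic del Pezzo surface and a linear
$\fA_5$-action on the plane are not birational, but become so after
multiplication by $\bP^3$ (Corollary~\ref{coro:dp5}).
\end{itemize}
These contain the first three results of \cite{HT}. The fourth, asserting
that the two $\fA_5$-actions on the Segre cubic are stably birational, is
false, as shown by Cheltsov, Tschinkel, and Zhang \cite[Theorem~1]{CTZ}.
We include a short proof of the corrected statement
(Proposition~\ref{prop:segre}); it implies the valid half of the original
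one, namely, that these actions are not birational.

The saving is largest for the sextic surface, where two substitutions
replace the torsor formalism. For quadrics and the quintic we keep the
fibrations used in the papers above. What we add is an explicit invariant
coordinate on their fibers, so that there is no conic bundle to split and
no vector bundle to trivialize.

Section~\ref{sect:gen} recalls two classical lemmas, with proofs. The
three surfaces are treated in Sections~\ref{sect:dp6}, \ref{sect:quad},
and \ref{sect:dp5}, which are independent of each other.
Section~\ref{sect:segre} concerns the Segre cubic.

\section{Generalities}
\label{sect:gen}

\subsection{The No-Name Lemma}

\begin{lemm}
\label{lemm:noname}
Let $G$ act generically freely on $X$, and let $E\to X$ be an equivariant
vector bundle of rank $n$. Then $E\sim_G X\times\bA^n$ and
$\bP(E)\sim_G X\times\bP^{n-1}$.
\end{lemm}

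\begin{proof}
We may assume that $X$ is affine. Fix $x\in X$ with trivial stabilizer.
Given $e\in E_x$, take a section equal to $e$ at $x$ and to zero on the
rest of the orbit. The sum of its translates is an invariant section with
value $e$ at $x$. Letting $e$ run through a basis, we obtain an invariant
frame over a dense open set.
\end{proof}

Outside of Remark~\ref{rema:torsor}, we need only the case $E=X\times W$,
with $W$ a representation. For instance, if each of $Y$ and $Y'$ is a
representation or a projectivized representation, with generically free
action, then
\begin{equation}
\label{eqn:linear}
Y\times\bP^{\dim Y'}\sim_G Y\times Y'\sim_G Y'\times \bP^{\dim Y}.
\end{equation}

\begin{rema}
\label{rema:torsor}
We do not use the general criteria
\cite[Proposition~8, Corollary~9]{HT}, but they also follow from the
lemma, by the standard argument. Let $\cP\to X$ be an equivariant torsor
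under a $G$-torus $S$. If it has an equivariant rational section and
$S\times W\sim_G W'$ for representations $W,W'$, then
$\cP\times W\sim_G X\times W'$. If instead the character module of $S$ is
stably permutation, then $S\times S_1\simeq S_2$, where $S_i$ is the open
torus in a permutation representation $W_i$. Now $\cP\times S_1$ is open
in $\cP\times W_1$ and, being an $S_2$-torsor over $X$, is also open in
the associated vector bundle with fiber $W_2$. In both cases $\cP$ and
$X$ are stably birational.
\end{rema}

\subsection{The Noether--Fano inequality}

The nonbirationality statements for the sextic and quintic surfaces are
due to Bannai and Tokunaga \cite{BT}, and are quoted in \cite{HT}. To be
self-contained, we derive them from the following form of the
Noether--Fano inequality.

\begin{lemm}
\label{lemm:NF}
Let $X$ be a del Pezzo surface of degree $d=5$ or $6$, with a $G$-action
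that is transitive on lines and is birational to a regular action on the
projective plane. Then there is an orbit $O\subset X$ such that
$$
|O|<d\quad\text{and}\quad |O\cap C|<-K_X\cdot C
$$
for every irreducible curve $C\subset X$.
\end{lemm}

\begin{proof}
The map to the plane is given by an invariant net without fixed
components. It has the same degree $a$ on all lines. Since these generate
$\Pic(X)$, its class is $-aK_X$, and $a\ge 1$. The multiplicities $m_j$
of its base points, including infinitely near ones, satisfy
$$
\sum m_j^2=da^2-1,\qquad \sum m_j=da-3.
$$
Thus $\sum m_j(m_j-a)=3a-1>0$, and some $m_j$ exceeds $a$. Multiplicities
do not increase under blowup, so the net has multiplicity $>a$ at a point
of $X$, hence along an orbit $O$. The first equation gives $|O|<d$.
Intersecting $C$ with a general member of the net gives the other
inequality.
\end{proof}

\section{Sextic del Pezzo surface}
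\label{sect:dp6}

Let $G=\fS_4$ act on its standard representation $V=k^3$, by permutations
of the coordinates and changes of an even number of signs. It preserves
$$
T=\{x_1x_2x_3=1\}\subset V.
$$
The closure $X$ of $T$ in $(\bP^1)^3$ is the sextic del Pezzo surface,
with the action considered in \cite{HT}. The boundary $X\setminus T$
consists of the six lines $\{x_i=0,\ x_j=\infty\}$, $i\neq j$, which are
permuted transitively.

\begin{prop}
\label{prop:dp6}
We have
$$
X\times\bP^2\sim_G\bP(V)\times\bP^2,
\quad\text{but}\quad X\not\sim_G\bP(V).
$$
\end{prop}

\begin{proof}
Let $W=k^3$, with $G$ permuting the coordinates through its quotient
$\fS_3$, and let $\omega$ be a primitive cube root of unity. The
involutive substitution $s_i=(t_i-\omega)/(t_i-1)$ turns the equation
$t_1t_2t_3=1$ into $\prod(s_i-\omega)=\prod(s_i-1)$, that is,
$$
s_1s_2+s_1s_3+s_2s_3=(1+\omega)(s_1+s_2+s_3).
$$
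A general line through the origin meets this quadric in exactly one other
point. Hence $t\mapsto [s_1,s_2,s_3]$ is a birational map
$T\dashrightarrow\bP(W)$, commuting with permutations.

For $(x,y)\in T\times\bP(V)$, put
\begin{equation}
\label{eqn:dp6}
t_i=x_i\,\frac{y_1y_2y_3}{y_i^3}.
\end{equation}
Then $t_1t_2t_3=1$, and $x$ is recovered from $t$ and $y$. The $t_i$ are
permuted by $\fS_3$ and are \emph{invariant} under the sign changes.
Therefore $(x,y)\mapsto([s_1,s_2,s_3],y)$ is birational and
$G$-equivariant. This is the middle step in
$$
X\times\bP^2\sim_G X\times\bP(V)\sim_G\bP(W)\times\bP(V)
\sim_G\bP^2\times\bP(V);
$$
the outer steps are Lemma~\ref{lemm:noname}.

If $X\sim_G\bP(V)$, the orbit in Lemma~\ref{lemm:NF} avoids the lines,
and so contains a point $(p_1,p_2,p_3)\in T$. It also contains
$(p_1,-p_2,-p_3)$. These are two points on the conic $\{x_1=p_1\}$, a
contradiction.
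\end{proof}

\begin{rema}
The linearizability of the $\fS_3$-action on $T$ is known, see
\cite[Section~9]{LPR}. Substitution \eqref{eqn:dp6} is an instance of
the familiar fact that a point trivializes a principal homogeneous space.
\end{rema}

\begin{ques}
Is $X\times\bP^1\sim_G\bP(V)\times\bP^1$?
\end{ques}

\section{Quadric surfaces}
\label{sect:quad}

Let $G$ act faithfully on $X=\bP^1\times\bP^1$. Write $G_0\subseteq G$
for the subgroup preserving each ruling, and $A_1,A_2\subset\PGL_2$ for
its two projections. We do not assume that the action is minimal.

\begin{prop}
\label{prop:quad}
The following are equivalent:
\begin{enumerate}
\item each $A_i$ is cyclic, or dihedral of order $2n$ with $n$ odd;
\item $X\times\bP^1\sim_G\bP(W)$ for a four-dimensional representation
$W$;
\item the action on $X$ is stably linearizable.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. If $G=G_0$ then $G\subseteq A_1\times A_2$.
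Otherwise, pick $\iota\in G\setminus G_0$, and choose the coordinate on
the second factor so that $\iota(p,q)=(q,ap)$, with $a\in\PGL_2$.
Conjugation by $\iota$ shows that $A_1=A_2$, and $\iota^2=(a,a)$ shows
that $a\in A_1$. Thus $G\subseteq(A_1\times A_1)\rtimes\fS_2$; in this
case we make identical choices for the two factors below.

In suitable coordinates $u=(u_0,u_1)$, the group $A_i$ lifts
isomorphically to one of the following subgroups of $\GL_2$, where
$\zeta$ is a primitive $n$-th root of unity:
\begin{itemize}
\item the group generated by $\mathrm{diag}(1,\zeta)$; we put
$$
f_i=u_0,\qquad g_i=u_1^n/u_0^{n-1};
$$
\item the group generated by $\mathrm{diag}(\zeta,\zeta^{-1})$ and
$u_0\leftrightarrow u_1$, with $n=2m+1$; we put
$$
f_i=(u_0^n+u_1^n)/(u_0u_1)^m,\qquad g_i=u_0u_1/f_i.
$$
\end{itemize}
The functions $f_i,g_i$ are invariant and homogeneous of degree one, and
$f_i/g_i$ is nonconstant. Now $G$ acts linearly on $W=k^2\oplus k^2$,
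with $\fS_2$ exchanging the summands, and the map
$\bP(W)\dashrightarrow X\times\bP^1$,
\begin{equation}
\label{eqn:quad}
[u,v]\mapsto
\left([u],\ [v],\ \frac{f_1(u)+f_2(v)}{g_1(u)+g_2(v)}\right),
\end{equation}
is equivariant. On the line $\{[\lambda u,\mu v]\}$ over a general point
of $X$, the last entry is a fractional linear function of $\lambda/\mu$,
with determinant $f_1(u)g_2(v)-f_2(v)g_1(u)\neq0$. So the map is
birational.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. There is a dominant equivariant rational map from a
representation to $X$. Its $i$-th component is given by a pair of coprime
polynomials, unique up to a common scalar. Their span is thus
$G_0$-stable, and its dual gives a lift $\rho_i\colon G_0\to\GL_2$ of the
action on the $i$-th factor.

Suppose that $A_1$, say, is not as in (1). By the classification of
finite subgroups of $\PGL_2$, it contains a Klein four-group, and lifts
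of two generators of this group anticommute. Hence $\rho_1(c)=-1$ for
some commutator $c\in G_0$. Then $c$ has even order, so a power $c'$ of
$c$ has order two. Each $\rho_i(c')$ has determinant $1$ and square $1$,
and so equals $\pm1$. Thus $c'$ acts trivially on $X$, a contradiction.
\end{proof}

The last implication spells out the Amitsur obstruction invoked in
\cite[Section~7]{HT}.

\section{Quintic del Pezzo surface}
\label{sect:dp5}

The quintic del Pezzo surface $X$ is an $\fS_5$-equivariant
compactification of $\cM_{0,5}$, the space of distinct points
$z_1,\ldots,z_5\in\bP^1$ modulo $\PGL_2$. Its ten lines are indexed by
pairs of marked points. Adding a sixth point $z_0$ gives $\cM_{0,6}$.
Placing $z_0$ at infinity leaves five points of $\bA^1$ modulo affine
transformations, whence the well-known equivalence
\begin{equation}
\label{eqn:M06}
\cM_{0,6}\sim_{\fS_5}\bP(W),\qquad W=k^5/k(1,\ldots,1).
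\end{equation}

\begin{prop}
\label{prop:dp5}
We have $X\times\bP^1\sim_{\fS_5}\bP(W)$.
\end{prop}

\begin{proof}
By \eqref{eqn:M06}, it suffices to find an $\fS_5$-invariant rational
function on $\cM_{0,6}$ of degree one in $z_0$.

Regard $J\in k(X)$ as a $\PGL_2$-invariant function of $z_1,\ldots,z_5$,
with partial derivatives $J_i$, and put
\begin{equation}
\label{eqn:dp5}
q_J=\sum_{i=1}^5\frac{J_i}{z_0-z_i}.
\end{equation}
Infinitesimal invariance of $J$ reads
$\sum J_i=\sum z_iJ_i=\sum z_i^2J_i=0$. Since $(z_0^3-z_i^3)/(z_0-z_i)$
is a quadratic polynomial in $z_i$, this gives
$$
z_0^3\,q_J=\sum_{i=1}^5\frac{z_i^3J_i}{z_0-z_i}.
$$
We draw two conclusions.
\begin{itemize}
\item The function $q_J$ vanishes to order at least four at $z_0=\infty$.
So the polynomial $q_J\prod_i(z_0-z_i)$ in $z_0$ has degree at most one.
\item Inverting all six variables replaces $J_i$ by $-z_i^2J_i$, and so
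multiplies $q_J$ by $z_0^4$. A substitution $z\mapsto az+b$ multiplies it
by $a^{-2}$. These factors do not depend on $J$.
\end{itemize}
Choose algebraically independent $I,J\in k(X)^{\fS_5}$. Then $q_I/q_J$ is
invariant under $\PGL_2$ and $\fS_5$, and is fractional linear in $z_0$.
It does depend on $z_0$: otherwise the residues $(I_i)$ and $(J_i)$ would
be proportional, contradicting $dI\wedge dJ\neq0$.
\end{proof}

\begin{rema}
Behind \eqref{eqn:dp5} is the classical description of cotangent vectors
to $\cM_{0,5}$ as quadratic differentials with at most simple poles at
the marked points: $dJ$ corresponds to $q_J\,dz_0^2$, a section of a line
bundle of degree $-4+5=1$. The idea of using two linear covariants of a
binary quintic as coordinates goes back to Hermite.
\end{rema}

\begin{coro}
\label{coro:dp5}
Let $V$ be an irreducible three-dimensional representation of $G=\fA_5$.
Then
$$
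X\times\bP^3\sim_G\bP(V)\times\bP^3,
\quad\text{but}\quad X\not\sim_G\bP(V).
$$
\end{coro}

\begin{proof}
Proposition~\ref{prop:dp5} and \eqref{eqn:linear} give
$$
X\times\bP^3\sim_G\bP(W)\times\bP^2\sim_G\bP(V)\times\bP^3.
$$
If $X\sim_G\bP(V)$, Lemma~\ref{lemm:NF} yields an orbit of length at most
four, necessarily a fixed point. The tangent space there would be a
faithful two-dimensional representation of $\fA_5$, and there is none.
\end{proof}

\section{Segre cubic threefold}
\label{sect:segre}

Consider
$$
X=\Big\{\sum_{i=1}^6x_i=\sum_{i=1}^6x_i^3=0\Big\}\subset\bP^5.
$$
The \emph{standard} $\fA_5\subset\fS_6$ fixes $x_6$, while the
\emph{nonstandard} one is transitive on the coordinates. Classically, $X$
is birational to $\cM_{0,6}$, with permutations of coordinates
corresponding to permutations of marked points under an outer
automorphism of $\fS_6$ \cite{HMSV}. Thus the nonstandard $\fA_5$ fixes a
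marked point, and its action is linearizable by \eqref{eqn:M06}.

The argument in \cite[Section~8.3]{HT} transfers properties of the Picard
module from one action to the other along an automorphism of the group.
However, the two embeddings differ by an automorphism of $\fS_6$, not of
$\fA_5$. The correct statement is the following special case of
\cite[Theorem~1]{CTZ}; see also \cite[Theorem~1]{HTZ}. As in those
papers, the obstruction comes from a Klein four-group acting on a torus.
The lattice argument is classical, see \cite{CTS}.

\begin{prop}
\label{prop:segre}
The standard $\fA_5$-action on $X$ is not stably linearizable. Hence it
is not stably birational to the nonstandard action.
\end{prop}

\begin{proof}
We restrict to the Klein four-group $H$ permuting $x_1,\ldots,x_4$ simply
transitively. On the hyperplane $\sum x_i=0$ we have
$$
\prod_{i=1}^4(x_i+x_5)-\prod_{i=1}^4(x_i+x_6)
=(x_5-x_6)\sum_{i<j<l}x_ix_jx_l
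=\frac{x_5-x_6}{3}\sum_{i=1}^6x_i^3.
$$
Put $t_i=(x_i+x_5)/(x_i+x_6)$, for $i\le4$. The functions
$1/(t_i-1)=(x_i+x_6)/(x_5-x_6)$ are affine coordinates on the hyperplane,
so
$$
X\sim_H T=\{t_1t_2t_3t_4=1\}\subset\bG_m^4.
$$
The character module of $T$ is $M=\bZ[H]/\bZ$. For a subgroup
$C\subseteq H$, the group $\rH^2(C,M)=\rH^3(C,\bZ)$ is zero if $C$ is
cyclic, and is $\bZ/2$ if $C=H$.

Suppose the action is stably linearizable. By \eqref{eqn:linear}, some
$T\times\bA^m$ shares an invariant dense open subset $U$ with a
representation of $H$. Both varieties have factorial coordinate rings.
Factoring units on the representation shows that
$\Lambda=k[U]^\times/k^\times$ is a permutation module. Factoring them on
$T\times\bA^m$ gives an exact sequence
$$
0\to M\to\Lambda\to P\to0,
$$
with $P$ a permutation module. Since $\rH^1(H,P)=0$, we obtain a nonzero
class in $\rH^2(H,\Lambda)$ that vanishes on all cyclic subgroups.

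No such class exists. Indeed, for each summand $\bZ[H/K]$ of $\Lambda$,
restriction to $K$ followed by projection to the trivial coset is the
Shapiro isomorphism
$$
\rH^2(H,\bZ[H/K])\simeq\rH^2(K,\bZ)=\Hom(K,\bQ/\bZ),
$$
and a character vanishing on all cyclic subgroups is zero.
\end{proof}

\end{document}
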